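\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bM}{{\bf M}}
\newcommand{\two}{{\bf 2}}

\title{Failure of the minimal extension property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $p_n$-sequence of an algebra counts the $n$-ary term operations
that depend on all their variables. A finite sequence has
Gr\"atzer's minimal extension property if there is a pointwise least
$p_n$-sequence beginning with it. The notion dates from 1970, and no
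representable sequence was known to lack the property. We show that
$\langle 0,1,0,1,4^N-8\rangle$ is representable and lacks it for
every $N\geq 1000$. There are infinitely many examples of each length
from five on, and the failure persists if a candidate for the least
extension is only required to lie below a fixed power of every other
extension.
\end{abstract}

\section*{Introduction}

We are concerned with the numbers $p_n(\bA)$ of essentially $n$-ary
term operations of an algebra $\bA$. They are the iterated differences
at $0$ of the sequence of sizes of the free algebras in the variety of
$\bA$. As operations can be composed, the first few of these numbers
impose lower bounds on the later ones. The question is whether, for
given $p_0,\dots,p_m$, a single algebra always attains all of the best
lower bounds at once. When one does, $\langle p_0,\dots,p_m\rangle$ is
said to have the {\em minimal extension property}, a notion due to
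\citet{Gra70}.

The answer is no. The main results are the counterexamples
\[
\langle 0,1,0,1,4^N-8\rangle \qquad (N\geq 1000)
\]
(Theorem~\ref{Thm-Five}) and their longer relatives, for which no
algebra comes within a prescribed power of being least
(Theorem~\ref{Thm-Long}). An algebra whose sequence begins with
$0,1,0,1$ has either a minority or a majority operation. In the first
case the sequence can grow slowly, but a product formula forces its
next term to be large. In the second the growth is eventually doubly
exponential, but the next term can be made smaller than the product
formula allows. Most of the work goes into this last point. It rests
on the label algebras of Definition~\ref{Def-Label} and on a count of
their operations (Theorem~\ref{Thm-Count}).

The minimal extension property has been established for many
sequences, and \citet{GraKis92} survey the subject. An early instance
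is $\langle 0,1,1,3\rangle$ \citep{GraPad71}. \citet{JipKis04},
completing work of Koh, settled $\langle 0,1,1,\dots,1,2\rangle$ and
remarked that still no finite sequence without the property was known.
We know of no later example. The closest result to ours is that of
\citet{BurWil96} who, building on work of Dudek, showed that
$\langle 0,1,2\rangle$ has no least extension among the algebras with
two commutative idempotent binary operations. That depends on
restricting the class, as among all algebras the rectangular bands give
the least extension $\langle 0,1,2,0,0,\dots\rangle$. Here there is no
restriction on the algebras, their size or their type. The product
formula that we use is an idea of \citet{Hig67}.


\section{Free spectra}

We begin by fixing notation and recording a few elementary facts. They
are all well known or easy, and the last of them is the dichotomy on
which the paper turns.

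\subsection{Definitions}

For an algebra $\bA$ and $n\geq 1$, let $T_n(\bA)$ be the set of
$n$-ary term operations of $\bA$ and $f_n(\bA)$ its cardinality. The
term operations act on $T_n(\bA)$ by composition, making it the free
algebra on the projections $x_1,\dots,x_n$ in the variety of $\bA$.
The symmetric group $S_n$ acts on it by permuting the variables.

Let $p_n(\bA)$ be the number of members of $T_n(\bA)$ that depend on
all $n$ variables, and $p_0(\bA)$ the number of constant unary term
operations. We count the identity in $p_1$, which the early papers do
not. So $p_0=0$ and $p_1=1$ says that $\bA$ is idempotent and has at
least two elements, and {\em all our algebras will be of this kind}.
Sorting the operations by the variables on which they depend gives the
Newton series
\begin{equation}\label{Eq-Newton}
f_n(\bA)=\sum_{k=1}^n p_k(\bA)\binom{n}{k}.
\end{equation}
Thus, when finite, $p_1,\dots,p_m$ and $f_1,\dots,f_m$ determine each
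other. Also, if $p_n(\bA)\leq p_n(\bB)$ for all $n$, then
$f_n(\bA)\leq f_n(\bB)$ for all $n$.

\begin{definition}[Gr\"atzer]\label{Def-MEP}
An algebra $\bA$ {\em represents} a sequence of natural numbers
$a=\langle a_0,\dots,a_m\rangle$ if $p_n(\bA)=a_n$ for $n\leq m$. The
whole sequence $\langle p_n(\bA)\rangle_n$ is then an {\em extension}
of $a$. A representable sequence has the {\em minimal extension
property} if the set of its extensions, ordered pointwise, has a least
member.
\end{definition}

There is no difficulty about the existence of minimal, as opposed to
least, members.

\begin{proposition}\label{Prop-Finite}
Let $a=\langle 0,1,a_2,\dots,a_m\rangle$ be representable. There are
finitely many finite algebras of finite type representing $a$ such that
every extension of $a$ lies above the $p_n$-sequence of one of them.
\end{proposition}

\begin{proof}
If $\bA$ represents $a$, consider the set $T_m(\bA)$ with the $m$-ary
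term operations of $\bA$ as basic operations. Its term operations are
induced by those of $\bA$, bijectively in arities at most $m$, and an
inessential variable stays inessential. So it represents $a$ and its
$p_n$-sequence lies below that of $\bA$. Its size and the number of its
basic operations are determined by $a$, which leaves finitely many
possibilities.
\end{proof}

\subsection{Majority or minority}

Let $\two=(\{0,1\},\mu)$, where $\mu$ is the ternary majority operation,
and write $D_n=T_n(\two)$. By \citet{Pos41}, $D_n$ consists of all
monotone self-dual Boolean functions of $n$ variables. Any monotone
function $u$ of $n-2$ variables is $d(-,0,1)$ for some $d\in D_n$: take
$d(-,1,0)$ to be the dual of $u$, $d(-,0,0)=0$ and $d(-,1,1)=1$. As $u$
can be prescribed freely on a middle layer of the cube,
\begin{equation}\label{Eq-Dn}
\log_2|D_n|\geq 2^{n-2}/n \qquad (n\geq 2).
\end{equation}

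\begin{proposition}\label{Prop-Dichotomy}
Let $\bA$ represent $\langle 0,1,0,1\rangle$ and let $q$ be its
essentially ternary term operation. Then $q$ is symmetric and one of the
following holds.
\begin{itemize}
\item[(1)] $q(x,x,y)=x$, and $\log_2 f_n(\bA)\geq 2^{n-2}/n$ for all
$n\geq 2$.
\item[(2)] $q(x,x,y)=y$, and $q(q(x,y,z),y,z)=x$.
\end{itemize}
\end{proposition}

\begin{proof}
$q$ is symmetric because it is unique. The only binary term operations
are the projections, so $q(x,x,y)$ is $x$ or $y$, and every two-element
subset is a subalgebra. In the first case $q$ makes such a subset a
copy of $\two$, so $f_n(\bA)\geq|D_n|$ and (\ref{Eq-Dn}) applies. In the
second, $q$ restricts to $x+y+z$ modulo $2$. Then $q(q(x,y,z),y,z)$
restricts to $x$, and of the four ternary term operations $x,y,z,q$ only
$x$ does that.
\end{proof}

We say that $\bA$ is of {\em majority type} in case (1) and of {\em
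minority type} in case (2).


\section{Algebras of minority type}

For these algebras the free spectrum has a second Newton series, with
products in place of sums. Truncating it gives a lower bound, and we
show that the bound is attained when the coefficients are powers of $2$.

\subsection{The product formula}

The following is the argument of \citet{Hig67} for relatively free
groups. See \citet{BerBlo87} and \citet{Kea99} for its development in
general algebra.

\begin{proposition}\label{Prop-Product}
If $\bA$ is of minority type, there are cardinals $w_k\geq 1$ such that,
for all $n\geq 0$,
\[
f_{n+1}(\bA)=\prod_{k=0}^n w_k^{\binom{n}{k}}.
\]
\end{proposition}

\begin{proof}
Call the variables $x_0,\dots,x_n$. On $T_{n+1}(\bA)$ put $0=x_0$ and
$u+v=q(u,x_0,v)$. By Proposition~\ref{Prop-Dichotomy},
\[
0+v=v,\qquad v+v=0,\qquad (u+v)+v=u.
\]
For $1\leq i\leq n$ let $\delta_i$ be substitution of $x_0$ for $x_i$.
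The $\delta_i$ are commuting idempotent maps that preserve $+$ and $0$.
If a subset $U$ is closed under $+$ and all of these maps, then
\[
\{u\in U : \delta_i u=0\}\times\{v\in U : \delta_i v=v\}
\longrightarrow U,\qquad (u,v)\longmapsto u+v
\]
is a bijection, with inverse $w\mapsto(w+\delta_i w,\delta_i w)$. Both
factors are again closed under $+$ and all the maps. Splitting for
$i=1,\dots,n$ in turn, we get
\[
T_{n+1}(\bA)\cong\prod_{S\subseteq\{1,\dots,n\}}
\{u : \delta_i u=0 \mbox{ for } i\in S,\
\delta_i u=u \mbox{ for } i\notin S\}.
\]
Now $\delta_i u=u$ says that $u$ doesn't depend on $x_i$. So if $|S|=k$,
the size of the factor at $S$ is the number $w_k$ of term operations in
$x_0,\dots,x_k$ that are sent to $x_0$ by each of
$\delta_1,\dots,\delta_k$. One such operation is $x_0$.
\end{proof}

\subsection{Exterior powers}

Fix $m\geq 4$ and natural numbers $e_3,\dots,e_{m-1}$. Let
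$V=\mathbb{F}_2^{m-1}$ and
\[
M=V\oplus\bigoplus_{k=3}^{m-1}(\Lambda^k V)^{e_k}.
\]
We write $v_i$ for the $V$-component of $x_i\in M$. The algebra
$\bM=\bM(e_3,\dots,e_{m-1})$ on $M$ has the operation $x+y+z$ and, for
the inclusion $\iota\colon\Lambda^kV\to M$ of each of the displayed
copies of an exterior power, the operation
\[
\omega_\iota(x_0,\dots,x_k)=
x_0+\iota\bigl((v_1-v_0)\wedge\dots\wedge(v_k-v_0)\bigr).
\]

\begin{proposition}\label{Prop-M}
$\bM$ is of minority type, and
\[
\log_2 f_{n+1}(\bM)=n+\sum_{k=3}^{m-1}e_k\binom{n}{k}.
\]
\end{proposition}

\begin{proof}
Consider the functions
\[
x_0+\sum_{i=1}^n\alpha_i(x_i-x_0)+
\sum_{\iota,S}\beta_{\iota,S}\;
\iota\Bigl(\bigwedge_{i\in S}(v_i-v_0)\Bigr)
\]
with coefficients in $\mathbb{F}_2$, where $S$ runs over the $k$-element
subsets of $\{1,\dots,n\}$ when $\iota$ has domain $\Lambda^kV$. They are
term operations and include the projections. They are closed under
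$x+y+z$, and under the $\omega_\iota$ because the wedge product is
multilinear and alternating. So they are all of the term operations in
$x_0,\dots,x_n$.

The $V$-component of such a function determines the $\alpha_i$. To read
off $\beta_{\iota,S}$, take the $x_i$ with $i\in S$ to be independent
vectors of $V$ and all other variables to be $0$. This proves the
formula. In particular $f_1,f_2,f_3$ are $1,2,4$, so $\bM$ represents
$\langle 0,1,0,1\rangle$, with $q=x+y+z$.
\end{proof}

\begin{corollary}\label{Cor-Lower}
If $\bA$ is of minority type and $f_n(\bA)=f_n(\bM)$ for $n\leq m$, then
$f_n(\bA)\geq f_n(\bM)$ for all $n$.
\end{corollary}

\begin{proof}
In Proposition~\ref{Prop-Product}, $w_0,\dots,w_{m-1}$ are determined
recursively by $f_1,\dots,f_m$, so they are
$1,2,1,2^{e_3},\dots,2^{e_{m-1}}$. The remaining $w_k$ are at least $1$.
\end{proof}


\section{Voting algebras}

To compete with $\bM$, an algebra of majority type has to match
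$f_1(\bM),\dots,f_m(\bM)$ exactly. In this section we introduce a class
of algebras in which these numbers can be adjusted one at a time.

\subsection{Shadows}

Think of $d\in D_n$ as a voting rule. A set of positions {\em wins} for
$d$ if $d$ is $1$ on its indicator tuple. A superset of a winning set
wins, and any two winning sets meet. If $\{i\}$ wins, then $d$ is the
projection $x_i$.

\begin{definition}\label{Def-Shadow}
An $n$-ary operation $g$ on a set with at least two elements has {\em
shadow} $d\in D_n$ if $g(a_1,\dots,a_n)=b$ whenever $\{i : a_i=b\}$ wins
for $d$.
\end{definition}

The shadow, if there is one, is the restriction of $g$ to any
two-element subset. So it is unique, and we denote it by $\bar g$. A
composite of operations with shadows has the composite of the shadows as
its shadow. An operation whose shadow is a projection is that projection.

A {\em median algebra} is an algebra $(A,\mu)$ satisfying all the
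identities of $\two$. Each $d\in D_n$ then gives a term operation on $A$,
also written $d$. It has shadow $d$, because having shadow $d$ is
expressed by identities that hold in $\two$.

\begin{definition}\label{Def-Voting}
A {\em voting algebra} $\bA$ is a finite median algebra with at least two
elements, equipped with further operations each of which has a shadow.
For $d\in D_n$, $\phi_\bA(d)$ is the number of term operations of $\bA$
with shadow $d$.
\end{definition}

\begin{proposition}\label{Prop-Box}
For voting algebras $\bA$ and $\bG$ there is a voting algebra
$\bA\boxtimes\bG$ with
\[
f_n(\bA\boxtimes\bG)=\sum_{d\in D_n}\phi_\bA(d)\,\phi_\bG(d).
\]
\end{proposition}

\begin{proof}
On the product of the two median algebras take as operations all pairs
$(g,h)\in T_n(\bA)\times T_n(\bG)$ with $\bar g=\bar h$, acting
componentwise. They have shadows, include the projections, and are closed
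under composition.
\end{proof}

\subsection{Doubling an orbit}

\begin{proposition}\label{Prop-Double}
Let $\bA$ be a voting algebra, $k\geq 4$, and $O$ the $S_k$-orbit of an
operation $t\in T_k(\bA)$ which is not a projection. There is a voting
algebra $\bA'$ such that $f_n(\bA')=f_n(\bA)$ for $n<k$, and
$T_k(\bA')\cong T_k(\bA)\sqcup O$ as $S_k$-sets.
\end{proposition}

\begin{proof}
Let $F=T_k(\bA)$, with its generators $x_1,\dots,x_k$, and let
\[
A'=F\sqcup\{u' : u\in O\}.
\]
Let $\pi\colon A'\to F$ erase the primes. A term operation $g$ of $\bA$
acts on $A'$ by
\[
g(a)=\begin{cases}
u' & \mbox{if $\{i : a_i=u'\}$ wins for $\bar g$,}\\
g(\pi a) & \mbox{if there is no such $u\in O$.}
\end{cases}
\]
Let $g$ also act on $\{0,1\}$, as $\bar g$. Then $\pi$ and the indicator
functions of the elements $u'$ are homomorphisms, and together they embed
$A'$ in $F\times\{0,1\}^O$. So $A'$ satisfies all the identities of $\bA$.
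In particular it is a median algebra and $g$ still has shadow $\bar g$.

The indicator function of a generator $x_i$ is a homomorphism too. Indeed
it sends $a$ to the value of the shadow of $\pi a$ at the indicator tuple
of $\{i\}$, since $O$ contains no projection. Hence $A'\setminus\{x_i\}$
is closed under all the $g$.

We get $\bA'$ by adding one more $k$-ary operation,
\[
\hat t(a)=\begin{cases}
t(a)' & \mbox{if $a$ is a rearrangement of $(x_1,\dots,x_k)$,}\\
t(a) & \mbox{otherwise.}
\end{cases}
\]
It has shadow $\bar t$, as no singleton wins for $\bar t$. The action of
$S_k$ on $A'$ is by automorphisms of $\bA'$.

For a term $h$ of $\bA'$, let $h^\circ$ be the result of replacing
$\hat t$ by $t$. Then $\pi h(a)=h^\circ(\pi a)$ for all $a$, and
$h(a)=h^\circ(a)$ if $a$ omits a generator. When $n<k$ every $n$-tuple
omits one. So the $n$-ary term operations of $\bA'$ are those coming from
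$\bA$, and these are distinct already on $F$.

If $h$ is $k$-ary, the element $h(x_1,\dots,x_k)$ determines $h^\circ$ as
an operation of $\bA$, by applying $\pi$. It therefore determines $h$ on
the tuples that omit a generator, and on the other tuples by the action of
$S_k$. So evaluation at $(x_1,\dots,x_k)$ is an injection
$T_k(\bA')\to A'$. It is clearly onto and equivariant.
\end{proof}

For $k\geq 4$, let $t_k\in D_k$ be the rule whose minimal winning sets are
$\{2,\dots,k\}$ and the pairs $\{1,j\}$. It is not a projection and its
orbit has $k$ elements.

\begin{example}\label{Ex-Sixteen}
$D_4$ has twelve elements: four projections, four majorities of three
variables, and the orbit of $t_4$. Doubling that orbit gives a voting
algebra $\bA_0$ on sixteen elements, with $f_1,\dots,f_4$ equal to
$1,2,4,16$. We will want the rough estimate
\[
f_5(\bA_0)\leq 2^{86}.
\]
Here $h^\circ=\bar h$. So a $5$-ary term operation is determined by its
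shadow and by whether its value is primed at each tuple that contains all
four generators. By self-duality there are at most $2^{16}$ shadows, and
up to the action of $S_4$ there are $\binom52+5\cdot 12=70$ such tuples.
\end{example}

\begin{corollary}\label{Cor-Powers}
Let $\bA$ be a voting algebra and $k\geq 4$. For every sufficiently large
$N$ there is a voting algebra $\bA'$ with $f_n(\bA')=f_n(\bA)$ for $n<k$
and $f_k(\bA')=2^N$.
\end{corollary}

\begin{proof}
Let $b$ be the greatest common divisor of the sizes of the orbits of
non-projections in $T_k(\bA)$. By repeated doubling we can add to
$f_k(\bA)$ any sum of these sizes, so any sufficiently large multiple of
$b$. The orbit of $t_k$ shows that $b$ divides $k$, the number of
projections, so $b$ divides $f_k(\bA)$. For odd $j$ with $3\leq j\leq k$,
the majority of $j$ variables has an orbit of size $\binom kj$. Thus $b$
divides $\sum_{j\ \rm odd}\binom kj=2^{k-1}$, and hence it divides
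$2^N-f_k(\bA)$ for all $N\geq k-1$.
\end{proof}


\section{Label algebras}

We now need a way of adding a great many $m$-ary operations while creating
few of arity $m+1$. In the minority case, multiplying $f_m$ by $w$
multiplies the lower bound for $f_{m+1}$ by $w^m$, because $m$ of the new
operations can be combined independently. Below, the new operations carry
labels, and the labels of operations that get combined must be compatible.
This will bring the exponent below $m$.

Two familiar ideas lie behind the construction. One is the description of
median algebras by implications and conflicts \citep{BarCon93}. The other
is that, in the presence of a majority operation, a subalgebra of a finite
product is cut out by conditions on two coordinates at a time
\citep{BakPix75}. We check directly the little that is needed of either.

\subsection{The construction}

Fix integers $m\geq 4$, $s\geq 1$, $L\geq 1$ and
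$0\leq u_1\leq\dots\leq u_L=r$. Let $\Omega$ be the disjoint union of a
{\em spine} $\{\sigma_1,\dots,\sigma_L\}$ and {\em blocks}
$\Omega_1,\dots,\Omega_r$ of $s$ points each. A {\em label} is either the
empty set or a set
\[
\{\sigma_1,\dots,\sigma_\ell\}\cup P \qquad (1\leq\ell\leq L)
\]
where $P\subseteq\Omega_1\cup\dots\cup\Omega_{u_\ell}$ has at most one point
in each block. The set $C$ of labels has size
\begin{equation}\label{Eq-C}
|C|=1+\sum_{\ell=1}^L(s+1)^{u_\ell}.
\end{equation}
Take also $m$ distinct singletons $\lambda_1,\dots,\lambda_m$ disjoint from
$\Omega$, the {\em leaves}, and put $G=C\cup\{\lambda_1,\dots,\lambda_m\}$.

The median of three sets is the set of points lying in at least two of
them, and $G$ is closed under it. Indeed, the median of three labels meets
the spine in the initial segment of median length. It has at most one point
in each block, as any two of its points lie together in one of the three
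labels. If it meets $\Omega_j$, then two of the three labels have a length
$\ell\geq 1$ with $u_\ell\geq j$, and so does the median. As for triples
involving leaves, if a leaf occurs twice then it is the median, and if none
does then replacing the leaves by $\emptyset$ doesn't change the median.

So $G$ is a median algebra. A point belongs to $d(a_1,\dots,a_n)$ exactly
when the set of $i$ for which it belongs to $a_i$ wins for $d$.

\begin{definition}\label{Def-Label}
The {\em label algebra} $\bG$ is the median algebra $G$ together with the
$m$-ary operations
\[
d^c(a)=\begin{cases}
c & \mbox{if $a$ is a rearrangement of $(\lambda_1,\dots,\lambda_m)$,}\\
d(a) & \mbox{otherwise,}
\end{cases}
\]
one for each label $c$ and each non-projection $d\in D_m$.
\end{definition}

As no singleton wins for $d$, the operation $d^c$ has shadow $d$. So $\bG$
is a voting algebra.

\begin{lemma}\label{Lem-Leaves}
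Let $g$ be a term operation of $\bG$.
\begin{itemize}
\item[(1)] $g(a)$ is the leaf $\lambda$ if and only if
$\{i : a_i=\lambda\}$ wins for $\bar g$.
\item[(2)] If $a$ omits some leaf, then $g(a)=\bar g(a)$.
\item[(3)] Every permutation of the leaves, extended by the identity on $C$,
commutes with $g$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) holds for the basic operations, since where $d^c$ and $d$ differ neither
value is a leaf, and it is preserved by composition. By (1),
$G\setminus\{\lambda\}$ is a subalgebra, and on it $d^c=d$. This gives (2).
(3) is clear for the basic operations.
\end{proof}

\begin{proposition}\label{Prop-Low}
For $d\in D_n$ we have $\phi_\bG(d)=1$ if $n<m$ or $d$ is a projection, and
$\phi_\bG(d)=|C|$ if $n=m$ and $d$ is not a projection.
\end{proposition}

\begin{proof}
The case $n<m$ is Lemma~\ref{Lem-Leaves} (2), and that of projections holds
in any voting algebra. In the remaining case the lemma shows that an
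operation with shadow $d$ is determined by its value at
$(\lambda_1,\dots,\lambda_m)$, and that this value is a label. The $d^c$
realize every label.
\end{proof}

\subsection{Records}

We turn to operations in $m+1$ variables $x_0,\dots,x_m$. For each pair
$\{i,j\}$ of distinct positions, fix a tuple $\tau_{ij}=\tau_{ji}$ which
contains all the leaves and has the same leaf at $i$ and $j$. For each
position $i$, fix an arrangement of the $m$ leaves in the other positions,
and let $\tau_i(c)$ be the tuple completed by the label $c$ at $i$. These are
the {\em test tuples}. Any tuple containing all the leaves is taken to a test
tuple by a permutation of the leaves.

Two subsets of $\Omega$ {\em clash} if there are two distinct points of the
same block, one in the first set and the other in the second. No label
clashes with itself.

\begin{definition}\label{Def-Record}
A {\em record} is a family of subsets $X_{ij}=X_{ji}$, $Y_i$, $Z_i$ of
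$\Omega$, for $0\leq i,j\leq m$ and $i\neq j$, satisfying the following.
\begin{itemize}
\item[(R1)] Each nonempty set of the family meets the spine in a nonempty
initial segment.
\item[(R2)] $Y_i\subseteq Z_i$, and $Y_i\subseteq X_{ij}$ for all $j\neq i$.
\item[(R3)] At most one of the $Z_i$ is nonempty. If $\{i,j\}$ and $\{k,l\}$
are disjoint, then at most one of $X_{ij}$ and $X_{kl}$ is nonempty.
\item[(R4)] $X_{ij}$ clashes with no $X_{kl}$, itself included, and with
neither $Z_i$ nor $Z_j$.
\end{itemize}
It is a {\em record of} $g\in T_{m+1}(\bG)$ if, for all $i\neq j$ and all
labels $c$,
\[
g(\tau_{ij})\cap\Omega=X_{ij},\qquad
g(\tau_i(c))\cap\Omega=Y_i\cup(c\cap Z_i).
\]
\end{definition}

The sets of a record need not be labels. By Lemma~\ref{Lem-Leaves}, an
operation is determined by its shadow together with any one of its records.

\begin{lemma}\label{Lem-Closure}
If $g_1,\dots,g_n$ have records $R_1,\dots,R_n$ and $d\in D_n$, then applying
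$d$ to corresponding sets gives a record $d(R_1,\dots,R_n)$ of
$d(g_1,\dots,g_n)$.
\end{lemma}

\begin{proof}
Consider statements saying that a given point lies in a given set of the
family. (R1) and (R2) are conjunctions of implications between two such
statements, and implications are preserved because $d$ is monotone. Given
(R1), a set is nonempty exactly when it contains $\sigma_1$. So (R3) and (R4)
say that certain pairs of statements are not both true, and this is preserved
because any two winning sets meet. Thus $d(R_1,\dots,R_n)$ is a record.

The formulas for the values at the test tuples can be checked one point $e$
of $\Omega$ at a time. They follow since $d$ acts pointwise and, as
$Y_i\subseteq Z_i$, membership of $e$ in $Y_i\cup(c\cap Z_i)$ means $e\in Z_i$
if $e\in c$, and $e\in Y_i$ if $e\notin c$.
\end{proof}

\begin{proposition}\label{Prop-Record}
Every $g\in T_{m+1}(\bG)$ has a record.
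\end{proposition}

\begin{proof}
We use induction on terms. The projection $x_i$ has the record with
$Z_i=\Omega$ and all other sets empty, and this is the one we always use for
it. The median operation is covered by Lemma~\ref{Lem-Closure}.

Let $g=d^c(g_1,\dots,g_m)$, where $g_1,\dots,g_m$ have records, and let $R$ be
the record of $d(g_1,\dots,g_m)$ given by the lemma. Call a test tuple {\em
exceptional} if the values of $g_1,\dots,g_m$ at it are the $m$ leaves. At all
other test tuples $g$ agrees with $d(g_1,\dots,g_m)$. So if there is no
exceptional tuple, $R$ is a record of $g$.

Suppose there is one. If a leaf occurs in a tuple only at position $k$, then by
Lemma~\ref{Lem-Leaves} (1) the only term operation taking that value at the
tuple is $x_k$. Every test tuple has at least $m-1$ such leaves, and an
exceptional one forces $g_1,\dots,g_m$ to be distinct. This leaves two cases.

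\medskip
\noindent (a) {\em $g_1,\dots,g_m$ are, in some order, the projections other
than $x_i$.} Then $g$ has value $c$ at every $\tau_{ij}$ and every $\tau_i(c')$.
At any other test tuple $d^c$ acts as $d$, and at most one of its arguments
meets $\Omega$. As no singleton wins for $d$, the value misses $\Omega$. So we
take
\[
Y_i=Z_i=c,\qquad X_{ij}=c \quad\mbox{for all $j\neq i$,}
\]
and all other sets empty. Conditions (R1)--(R4) hold because $c$ is a label.

\medskip
\noindent (b) {\em $g_1,\dots,g_m$ are, in some order, the projections other
than $x_i$ and $x_j$, and one operation which is not a projection.} Then
$\tau_{ij}$ is the only exceptional tuple. In the records of the $m-1$
projections, all the $X$'s and $Y$'s are empty, and so are $Z_i$ and $Z_j$. As
no singleton wins for $d$, the same is true in $R$. Change $R$ by putting
$X_{ij}=c$. The family now gives the correct values of $g$ at all test tuples.
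It is still a record, because $c$ is a label and because the other $X$'s, all
the $Y$'s, $Z_i$ and $Z_j$ are empty.
\end{proof}

\subsection{Counting records}

Put
\[
\kappa_m=(m+1)\Bigl(m+1+\binom{m+1}{3}\Bigr),\qquad
Q(m,s)=\bigl(1+(2^{m-1}-1)s\bigr)2^s+s(2^m+1).
\]

\begin{theorem}\label{Thm-Count}
For every $d\in D_{m+1}$,
\[
\phi_\bG(d)\leq\kappa_m\,(L+1)^{m+2}\,Q(m,s)^r.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{Prop-Record} it is enough to bound the number of records.
By (R3), the pairs $\{i,j\}$ with $X_{ij}\neq\emptyset$ meet each other. So
they are contained in a family $\mathcal{P}$ which is either a {\em star},
consisting of the $m$ pairs through one position, or a {\em triangle},
consisting of the three pairs in a set of three positions. Also by (R3), there
is a position $k$ such that $Z_i=\emptyset$ for $i\neq k$, and then
$Y_i=\emptyset$ for $i\neq k$ by (R2). There are $\kappa_m$ choices for
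$(\mathcal{P},k)$, and we fix one.

Now only $Y_k$, $Z_k$ and the $X$'s indexed by $\mathcal{P}$ can be nonempty.
These are at most $m+2$ sets, so by (R1) there are at most $(L+1)^{m+2}$
possibilities for their traces on the spine. It remains to show that there are
at most $Q(m,s)$ possibilities for their traces on any one block.

By (R4), the traces of the $X$'s on the block are all contained in the same
singleton. For $n$ of the $X$'s this allows $1+(2^n-1)s$ possibilities.

Suppose $\mathcal{P}$ is a triangle. Some pair through $k$ is not in
$\mathcal{P}$, so $Y_k=\emptyset$ by (R2). Allowing any trace for $Z_k$, we get
at most $(1+7s)2^s$ possibilities. This is less than $Q(m,s)$ as $m\geq 4$.

Suppose $\mathcal{P}$ is a star. Then it contains a pair $\{j,k\}$ through $k$.
If the trace of $X_{jk}$ is empty, so is that of $Y_k$, and the other $m-1$ of
the $X$'s together with $Z_k$ give at most
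\[
\bigl(1+(2^{m-1}-1)s\bigr)2^s
\]
possibilities. Otherwise the trace of $X_{jk}$ is $\{e\}$ for one of the $s$
points $e$ of the block. By (R4) and (R2), all the traces, including those of
$Z_k$ and $Y_k$, are then contained in $\{e\}$. There are at most $2^m$
possibilities with $e\notin Y_k$, and by (R2) at most one with $e\in Y_k$. The
total is at most $Q(m,s)$.
\end{proof}

\begin{corollary}\label{Cor-B}
Let $\bA$ be a voting algebra and $\bB=\bA\boxtimes\bG$. Then
\begin{itemize}
\item[(1)] $f_n(\bB)=f_n(\bA)$ for $n<m$,
\item[(2)] $f_m(\bB)=m+(f_m(\bA)-m)\,|C|$,
\item[(3)] $f_{m+1}(\bB)\leq f_{m+1}(\bA)\,\kappa_m\,(L+1)^{m+2}\,Q(m,s)^r$.
\end{itemize}
\end{corollary}

\begin{proof}
Substitute Proposition~\ref{Prop-Low} and Theorem~\ref{Thm-Count} in
Proposition~\ref{Prop-Box}.
\end{proof}


\section{Sequences with no least extension}

It remains to compare the two constructions. Roughly, one more block multiplies
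$f_m(\bB)$ by $s+1$ and the bound for $f_{m+1}(\bB)$ by $Q(m,s)$, where the
product formula would demand $(s+1)^m$. For $m=4$ and $s=3$ the comparison is
\[
Q(4,3)=227<256.
\]

\subsection{Five terms}

\begin{theorem}\label{Thm-Five}
For every $N\geq 1000$, the sequence $\langle 0,1,0,1,4^N-8\rangle$ is
representable and does not have the minimal extension property.
\end{theorem}

\begin{proof}
By (\ref{Eq-Newton}), an algebra represents the sequence exactly when
$f_1,\dots,f_4$ are $1,2,4,4^N$. By Proposition~\ref{Prop-M} with $m=4$, the
algebra $\bM=\bM(2N-3)$ does so, and
\[
\log_2 f_n(\bM)=O(n^3),\qquad f_5(\bM)=2^{4+4(2N-3)}=256^{N-1}.
\]

Let $r=N-2$, and let $\bG$ be the label algebra with $m=4$, $s=3$, $L=r$ and
$u_\ell=\ell$. By (\ref{Eq-C}) it has $(4^{r+1}-1)/3$ labels. Let
$\bB=\bA_0\boxtimes\bG$, with $\bA_0$ as in Example~\ref{Ex-Sixteen}. By
Corollary~\ref{Cor-B}, the free spectrum of $\bB$ begins with $1,2,4$ and
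\[
f_4(\bB)=4+12\cdot\frac{4^{r+1}-1}{3}=4^N.
\]
So $\bB$ also represents the sequence. As $\kappa_4=75$ and $(256/227)^6>2$, the
same corollary gives
\[
\frac{f_5(\bB)}{f_5(\bM)}
\leq\frac{2^{86}\cdot 75\,(r+1)^6\,227^r}{256^{r+1}}
<2^{85-r/6}(r+1)^6.
\]
At $r=998$ the right side is less than $2^{85-166+60}$, and it decreases from
there on. So $f_5(\bB)<f_5(\bM)$.

Suppose that some algebra $\bA$ gives a least extension. Then
$f_n(\bA)\leq f_n(\bM)$ for all $n$, so by Proposition~\ref{Prop-Dichotomy} it is
of minority type. By Corollary~\ref{Cor-Lower},
$f_5(\bA)\geq f_5(\bM)>f_5(\bB)$. But a least extension must also satisfy
$f_5(\bA)\leq f_5(\bB)$, a contradiction.
\end{proof}

\subsection{Longer sequences}

For longer sequences the blocks can be larger, and the gap between the two
exponents becomes as wide as we like. Note that in the following statement the
essential operations of one algebra are compared with {\em all} the operations
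of the other.

\begin{theorem}\label{Thm-Long}
Let $K$ be a positive integer. Let $m\geq 4$ if $K=1$, and $m\geq 8^K$
otherwise. There are infinitely many representable sequences
\[
a=\langle 0,1,0,1,a_4,\dots,a_m\rangle
\]
with the following property. For every algebra $\bA$ representing $a$, there are
a finite algebra $\bA^*$ representing $a$ and an $n\geq 1$ such that
\[
p_n(\bA)>f_n(\bA^*)^K.
\]
\end{theorem}

\begin{proof}
First we choose $s$ so that $Q(m,s)^K<(s+1)^m$. If $K=1$ take $s=3$, for which
$Q(m,3)=15\cdot 2^m-13<4^m$. Otherwise take $s=m$, for which
$Q(m,m)\leq m\,4^m\leq 8^m$ and $8^K<m+1$. Putting $\gamma=\log_{s+1}Q(m,s)$, we
have
\[
K\gamma<m.
\]

Start with $\two$ and apply Corollary~\ref{Cor-Powers} for $k=4,\dots,m$ in turn.
In the formula of Proposition~\ref{Prop-M} for $\log_2 f_k$, the number $e_{k-1}$
has coefficient $1$ and the later $e$'s don't appear. So by taking a large enough
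power of $2$ at each step, we get a voting algebra $\bA_1$ and natural numbers
$e_3,\dots,e_{m-1}$ with
\[
f_n(\bA_1)=f_n(\bM(e_3,\dots,e_{m-1}))\qquad (n\leq m).
\]
These are now fixed. Write $f_m(\bA_1)=2^{N_1}$ and $h=2^{N_1}-m$.

Let $N>N_1$ be such that $2^{N-N_1}\equiv 1$ modulo the odd part of $h$. There are
infinitely many such $N$. As $0<h<2^{N_1}$, the number $h$ divides
$2^N-2^{N_1}$, so $\nu=(2^N-m)/h$ is an integer, and $\nu\geq 2$. The expansion of
$\nu-1$ in base $s+1$ gives
\[
\nu=1+\sum_{\ell=1}^L(s+1)^{u_\ell},\qquad u_1\leq\dots\leq u_L=r,
\]
with $L\leq s(r+1)$ and $(s+1)^r\leq 2^N$. Let $\bG$ be the label algebra with
these parameters, and put
\[
\bB=\bA_1\boxtimes\bG,\qquad
\bM=\bM(e_3,\dots,e_{m-2},e_{m-1}+N-N_1).
\]
The free spectra of $\bB$ and $\bM$ agree with that of $\bA_1$ below $m$, and both
have $f_m=2^N$. So $\bB$ and $\bM$ represent the same sequence $a$, and different
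$N$ give different sequences. By Corollary~\ref{Cor-B} and
Proposition~\ref{Prop-M},
\[
f_{m+1}(\bB)=O(N^{m+2}\,2^{\gamma N}),\qquad
f_{m+1}(\bM)=\epsilon\,2^{mN},
\]
where $\epsilon>0$ and the implied constant don't depend on $N$. So for all
sufficiently large such $N$,
\begin{equation}\label{Eq-Gap}
f_{m+1}(\bM)-(m+1)2^N>f_{m+1}(\bB)^K.
\end{equation}

Fix such an $N$ and let $\bA$ represent $a$. At most $(m+1)2^N$ of its
$(m+1)$-ary term operations have an inessential variable. If $\bA$ is of minority
type, Corollary~\ref{Cor-Lower} and (\ref{Eq-Gap}) therefore give
$p_{m+1}(\bA)>f_{m+1}(\bB)^K$, and we take $\bA^*=\bB$.

If $\bA$ is of majority type, we take $\bA^*=\bM$. Were
$p_n(\bA)\leq f_n(\bM)^K$ for all $n$, then (\ref{Eq-Newton}) would give
$f_n(\bA)\leq 2^nf_n(\bM)^K$. This would bound $\log_2 f_n(\bA)$ by a polynomial
in $n$, contrary to Proposition~\ref{Prop-Dichotomy}.
\end{proof}

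\begin{corollary}\label{Cor-Lengths}
In every length from five on, infinitely many representable sequences fail to have
the minimal extension property.
\end{corollary}

\begin{proof}
Take $K=1$, and note that $f_n(\bA^*)\geq p_n(\bA^*)$.
\end{proof}

\subsection{Concluding remark}

By Proposition~\ref{Prop-Finite}, the extensions of each of our sequences have
finitely many minimal members, at least two, and all come from finite algebras of
finite type. So restricting Definition~\ref{Def-MEP} to such algebras would not
restore the property. One minimal member is known exactly, namely the
$p_n$-sequence of $\bM$. Indeed an algebra giving an extension below it must be of
minority type, and then it has the same free spectrum as $\bM$ by
Corollary~\ref{Cor-Lower}.

We have not determined the other minimal members, and we don't know whether their
number can be arbitrarily large. The bound $N\geq 1000$ comes from crude estimates
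and is not meant to be sharp. Whether there is a counterexample with fewer than
five terms is left open.


\end{document}
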